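\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{a4wide}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{Yud}{Yudovich's Theorem}
\newtheorem*{Bur}{Burton's Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\G}{\mathcal G}
\newcommand{\R}{\mathcal R}
\newcommand{\bn}{\mathbf n}
\newcommand{\bt}{\mathbf t}

\begin{document}

\title[Stability of monotone vortices]{Uniqueness and stability of 2D steady Euler flows with arbitrary monotone vorticity in nearly circular domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study steady planar Euler flows whose vorticity is a nonnegative, nondecreasing function of the stream function. We find a $C^{1,\alpha}$ neighborhood of the disk such that, in every domain of this neighborhood, all these flows are nonlinearly stable. Each is the only one in its rearrangement class and is the unique maximizer of the kinetic energy there. The neighborhood does not depend on the vorticity, which may be discontinuous or concentrated at any number of scales. Neither symmetry nor convexity of the domain is assumed. The proofs rest on an estimate of the streamlines that is uniform over all scales, and on a convexity property of the energy in coordinates that follow the streamlines.
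\end{abstract}

\maketitle

\section{Introduction}

\subsection{The vorticity equation and its invariants}
Let $D\subset\mathbb R^2$ be a smooth, bounded, simply connected domain, and let $\G$ be the inverse of $-\Delta$ in $D$ with zero boundary values. An ideal fluid in $D$ with vorticity $\omega$ has stream function $\G\omega$ and obeys
\begin{equation}\label{ve}
\partial_t\omega+\nabla^\perp\G\omega\cdot\nabla\omega=0,\qquad \nabla^\perp=(\partial_{x_2},-\partial_{x_1}).
\end{equation}
The kinetic energy and the energy norm are
\[
E(\omega)=\frac12\int_D\omega\,\G\omega\,dx,\qquad \|\omega\|_E=(2E(\omega))^{1/2}.
\]
For $w\in L^\infty(D)$ we write $w^\sharp$ for the nonincreasing rearrangement of $w$ on $(0,|D|)$. We write $\R_w=\{v\mid v^\sharp=w^\sharp\}$ for its rearrangement class and $\overline{\R}_w$ for the weak closure of $\R_w$ in $L^2(D)$. We use the following form of the well-posedness theory \cite{Y,B05}.

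\begin{Yud}
For each $\omega_0\in L^\infty(D)$, equation \eqref{ve} has a unique global bounded weak solution with initial value $\omega_0$. It satisfies $\omega(t,\cdot)\in\R_{\omega_0}$ and $E(\omega(t,\cdot))=E(\omega_0)$ for all $t\geq0$.
\end{Yud}

\subsection{Monotone vortices and stability}

\begin{definition}
A nonzero, nonnegative function $\omega\in L^\infty(D)$ is a \emph{monotone vortex} if $\omega=g(\G\omega)$ a.e.\ for some nondecreasing function $g$.
\end{definition}

Monotone vortices are steady solutions of \eqref{ve}. Their stream functions solve
\begin{equation}\label{se}
-\Delta\psi=g(\psi)\ \text{ in }D,\qquad \psi>0\ \text{ in }D,\qquad\psi=0\ \text{ on }\partial D.
\end{equation}
The Lane--Emden equation, the Gelfand and mean field equations, the plasma problem and Turkington's vortex patches \cite{T} are all of this form.

\begin{definition}
A steady solution $\bar\omega$ is \emph{stable in a norm $\|\cdot\|$ for perturbations in $\mathcal P\subset L^\infty(D)$} if $\sup_{t\geq0}\|\omega(t,\cdot)-\bar\omega\|$ tends to zero as $\omega_0\in\mathcal P$ tends to $\bar\omega$ in that norm.
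\end{definition}

In a disk every monotone vortex is radial and decreasing, and is therefore stable \cite{MP,B05}. This is the nonlinear form of Rayleigh's criterion. It puts no restriction on the size of $g'$, and its classical proof uses the conservation of angular momentum. In other domains, the criteria of Arnol'd \cite{A} and their refinements \cite{WG,W2} ask that $-\Delta-g'(\psi)$ be nonnegative. This already fails for $g(\psi)=\psi^p$ with $p>1$.

\subsection{Energy maximizers}
A different route, which goes back to Kelvin, is to maximize $E$ over a rearrangement class. We need the following facts from \cite{B87,B89}.

\begin{Bur}
Let $w\in L^\infty(D)$ be nonzero and nonnegative.
\begin{itemize}
\item[(i)] $\overline\R_w$ is convex and weakly compact, and its set of extreme points is $\R_w$. Every rearrangement of an element of $\overline\R_w$ belongs to $\overline\R_w$.
\item[(ii)] $E$ attains its maximum over $\R_w$, and every maximizer is a monotone vortex.
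\end{itemize}
\end{Bur}

Burton \cite{B05} proved that an isolated maximizer is stable. Without isolatedness this method gives only the stability of the whole set of maximizers. Whether orbitally stable steady states are individually stable is one of the problems raised in \cite[\S4.3]{El}.

Outside the disk, the isolatedness results known to us concern particular profiles or small cores. Wang \cite{W1} proved that the set of least energy Lane--Emden flows is orbitally stable. He deduced individual stability in convex domains from Lin's uniqueness theorem \cite{L}, and for $p$ close to $1$ in general domains. Lin's theorem was recently extended to all positive solutions \cite{BCDT,CLPZZ}. Cao, Wang and Wang \cite{CWW} showed that a smooth convex domain has finitely many maximizing vortex patches of each area, all of them stable. Concentrated vortices are treated in \cite{CGPY,CW,CYZ}. There are also local results near one given steady state, under nondegeneracy assumptions on that state \cite{CS,CDG}. We know of no bounded domain other than a disk in which uniqueness or stability had been proved for all nonnegative profiles.

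\subsection{Main results}
Put $\bn(\theta)=(\cos\theta,\sin\theta)$ and $\bt(\theta)=\bn'(\theta)$, and fix $\alpha\in(0,1)$. We call the smooth domain $D$ \emph{$\varepsilon$-round} if
\[
D=\{r\bn(\theta)\mid 0\leq r<R_D(\theta)\},\qquad \|R_D-1\|_{C^{1,\alpha}}\leq\varepsilon .
\]
Such a domain need not be convex or symmetric.

\begin{theorem}\label{thm1}
There is $\varepsilon_0=\varepsilon_0(\alpha)>0$ with the following property. If $D$ is $\varepsilon_0$-round and $w\in L^\infty(D)$ is nonzero and nonnegative, then $\R_w$ contains exactly one monotone vortex. In particular, every monotone vortex is the unique maximizer of $E$ over its rearrangement class.
\end{theorem}

\begin{theorem}\label{thm2}
Let $D$ be $\varepsilon_0$-round and let $\bar\omega$ be any monotone vortex. Then $\bar\omega$ is stable in the $L^q$ norm of the vorticity for perturbations in $L^\infty(D)$, for every $q\in(1,+\infty)$. It is also stable in the energy norm for perturbations in $\overline\R_{\bar\omega}$.
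\end{theorem}

Thus every bounded solution of \eqref{se} gives a stable flow, for every nondecreasing $g\geq0$. It need not be a least energy solution, and $g$ need not be continuous. For the Lane--Emden equation this removes the isolatedness assumption of \cite{W1} on an open set of domains, for all exponents at once.

We also obtain a global counterpart, for monotone vortices, of the local correspondence between steady states and rearrangement classes found by Choffrut and \v Sver\'ak \cite{CS} in annular domains.

\begin{corollary}\label{cor}
Let $D$ be $\varepsilon_0$-round and $q\in(1,+\infty)$. The map $\omega\mapsto\omega^\sharp$ is a homeomorphism, for the $L^q$ topologies, from the set of monotone vortices onto the set of nonzero, nonnegative, bounded, nonincreasing functions on $(0,|D|)$.
\end{corollary}

The main step is a description of all monotone vortices. We say that a closed $C^1$ curve has \emph{slope at most $\sigma$ about $y$} if it can be written as $\{y+e^{S(\theta)}\bn(\theta)\}$ with $S$ $2\pi$-periodic and $|S'|\leq\sigma$.

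\begin{theorem}\label{thm3}
There are $\varepsilon_1,C>0$, depending only on $\alpha$, with the following property. Let $D$ be $\varepsilon$-round with $0<\varepsilon\leq\varepsilon_1$, let $\omega$ be a monotone vortex, and let $\psi=\G\omega$. Then $\psi$ has exactly one critical point $x_0$. Every other point of $\overline D$ lies on a streamline of slope at most $C\varepsilon$ about $x_0$. Moreover, with $r=|x-x_0|$ and $\Gamma(r)=\int_0^\infty\min\{\pi r^2,|\{\omega>t\}|\}\,dt$,
\begin{equation}\label{grad}
\Big|\frac{2\pi r}{\Gamma(r)}\nabla\psi(x)+\frac{x-x_0}{r}\Big|\leq C\varepsilon^{\alpha/(1+\alpha)},\qquad x\in\overline D\setminus\{x_0\}.
\end{equation}
\end{theorem}

\begin{remark}
The sign condition is needed even in a disk, where a sign-changing class can have a circle of maximizers \cite{W3}. Some condition on $D$ is needed too, since one class can contain several monotone vortices in a dumbbell \cite{B89}. We expect Theorem \ref{thm1} to hold in every convex domain, but we have not proved this. We also do not compute $\varepsilon_0$.
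\end{remark}

The difficulty is that $\varepsilon_0$ must not depend on the vortex. Monotone vortices form a noncompact family, and two deformations of a radial vortex are almost neutral. First, an elliptical deformation does not decay towards the center across a region of constant vorticity, so errors could accumulate over arbitrarily many scales. We avoid this with an integral equation in which each interior error is weighted by the increment of vorticity that produces it. Second, a small core can be moved by many times its radius at almost no cost in energy, so two vortices in the same class need not be close at the scale of their cores. We therefore give each streamline its own center. The energy depends on these centers only through their derivative, and in the resulting variables it is strictly convex.

Several ingredients are borrowed. Section 2 is a quantitative form of the moving plane method \cite{GNN}, in the spirit of \cite{ABR,BMS}. Proving uniqueness by an interpolation along which the energy is convex is the strategy of Delgadino, Yan and Yao \cite{DYY} for aggregation equations. Streamlines are used as unknowns in \cite{DS}, and the removal of the first Fourier mode by centering is as in \cite{F}. The passage from uniqueness to stability follows \cite{B05,W1}.

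Section 2 contains the moving plane estimate. Theorem \ref{thm3} is proved in Section 3 and Theorem \ref{thm1} in Section 4. Section 5 contains the proofs of Theorem \ref{thm2} and Corollary \ref{cor}.

\section{A moving plane estimate}

In this section and the next, $D$ is $\varepsilon$-round with $\varepsilon$ small, $\omega$ is a monotone vortex and $\psi=\G\omega$. After truncating $g$ and changing $\omega$ on a null set, we may assume that $0\leq g\leq\|\omega\|_{L^\infty}$ and $\omega=g(\psi)$ everywhere. The function $\psi$ is positive and superharmonic, and it belongs to $C^1(\overline D)$ and to $W^{2,q}(D)$ for all finite $q$. By Hopf's lemma, $\nabla\psi\neq0$ on $\partial D$.

Fix a maximum point $x_0$ of $\psi$. We use the coordinates $(s,\theta)$ and the function $z$ given by
\[
x=x_0+e^s\bn(\theta),\qquad z=-\partial_s\psi .
\]

\begin{lemma}\label{mp}
Let $\gamma\subset\overline D$ be a curve of slope at most $\sigma\in(0,1/10]$ about a point $y$. Let $U$ be the domain it encloses, and let $R=\max_{x\in\gamma}|x-y|$. Suppose that $x_0\in U$, that $\psi$ is constant on $\gamma$, and that $\nabla\psi\neq0$ on $\gamma$. Then $|x_0-y|\leq4\sigma R$, and
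\[
z>0,\qquad|\partial_\theta\psi|\leq\frac{16\sigma R}{|x-x_0|}\,z
\]
at every $x\in\overline U$ with $|x-x_0|\geq16\sigma R$.
\end{lemma}

\begin{proof}
By translation and scaling we may take $y=0$ and $R=1$. Then $\gamma=\{e^{S(\vartheta)}\bn(\vartheta)\}$ with $-\pi\sigma\leq S\leq0$. By the minimum principle, $\psi>\psi|_\gamma$ in $U$. We first show that for every unit vector $\mathbf e$,
\begin{equation}\label{mon}
\mathbf e\cdot\nabla\psi(x)<0\quad\text{whenever }x\in\overline U\text{ and }x\cdot\mathbf e\geq4\sigma .
\end{equation}
It suffices to take $\mathbf e=(1,0)$. Let $\lambda\geq4\sigma$ and $x^\lambda=(2\lambda-x_1,x_2)$. We need two facts.

(a) \emph{If $x\in\gamma$ and $x_1\geq4\sigma$, then $\partial_{x_1}\psi(x)<0$.} Indeed, $-\nabla\psi$ is a positive multiple of $\bn-S'\bt$, whose first component is at least $\cos\vartheta-\sigma>0$.

(b) \emph{If $x\in\overline U$ and $x_1>\lambda$, then $x^\lambda\in U$.} This is clear if $|x^\lambda|\leq1/2$. Otherwise, since $|x|^2-|x^\lambda|^2=2\lambda|x-x^\lambda|$ and $|x|\leq1$, we have
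\[
\log|x|-\log|x^\lambda|\geq\lambda|x-x^\lambda|.
\]
The angle between $x$ and $x^\lambda$ is at most $\pi|x-x^\lambda|$, so the corresponding values of $S$ differ by at most $\pi\sigma|x-x^\lambda|$. As $\pi\sigma<\lambda$, (b) follows.

By (b), the segment from $x^\lambda$ to $x$ lies in $\overline U$. Let $h(\lambda,x)$ be the average of $-\partial_{x_1}\psi$ over this segment. This function is continuous on the compact set $\{\lambda\geq4\sigma,\ x\in\overline U,\ x_1\geq\lambda\}$. For $x_1>\lambda$ it has the sign of $v_\lambda(x)=\psi(x^\lambda)-\psi(x)$.

Suppose that $h$ is not everywhere positive, and take the largest $\lambda$ for which $h(\lambda,\cdot)$ is somewhere nonpositive. By (a), $\lambda<\max_{\overline U}x_1$. By continuity, $v_\lambda\geq0$ in $\Sigma=U\cap\{x_1>\lambda\}$. Since $g$ is nondecreasing, $-\Delta v_\lambda\geq0$ in $\Sigma$. By (b), $v_\lambda>0$ on $\gamma\cap\{x_1>\lambda\}$, and this set meets the boundary of each component of $\Sigma$. Hence $v_\lambda>0$ in $\Sigma$, and Hopf's lemma gives $\partial_{x_1}\psi<0$ on $U\cap\{x_1=\lambda\}$. Together with (a), this shows that $h(\lambda,\cdot)>0$, a contradiction. So $h>0$, and the choice $\lambda=x_1$ gives \eqref{mon}.

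By \eqref{mon}, all critical points in $\overline U$ satisfy $|x|<4\sigma$. In particular $|x_0|<4\sigma$. Now let $x\in\overline U$ with $d=|x-x_0|\geq16\sigma$. Put $\nu=-\nabla\psi(x)/|\nabla\psi(x)|$, and let $\nu'$ be a unit vector orthogonal to $\nu$. Applying \eqref{mon} with $\mathbf e=\pm\nu'$ and $\mathbf e=-\nu$, we get
\[
|(x-x_0)\cdot\nu'|\leq8\sigma,\qquad(x-x_0)\cdot\nu\geq-8\sigma .
\]
These inequalities force $(x-x_0)\cdot\nu\geq d/2$. Since $z=|\nabla\psi|\,(x-x_0)\cdot\nu$ and $|\partial_\theta\psi|=|\nabla\psi|\,|(x-x_0)\cdot\nu'|$, the lemma follows.
\end{proof}

Taking $\gamma=\partial D$ and $\sigma=2\varepsilon$, we obtain $|x_0|\leq16\varepsilon$ and
\begin{equation}\label{outer}
z>0,\qquad|\partial_\theta\psi|\leq64\,\varepsilon e^{-s}z\qquad\text{at points of $\overline D$ with }e^s\geq64\varepsilon .
\end{equation}
This estimate deteriorates like $e^{-s}$ towards the center. The next section removes that loss.

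\section{Proof of Theorem \ref{thm3}}

Unless stated otherwise, the constants in this section are absolute. For $t>0$ put $K_t=\{\omega>t\}$. This is a superlevel set of $\psi$, with strict or non-strict inequality. Define $s_t\in[-\infty,+\infty)$ by $|K_t|=\pi e^{2s_t}$, and set
\begin{equation}\label{mu}
\mu(s)=\frac{\Gamma(e^s)}{2\pi}=\frac12\int_0^\infty\min\{e^{2s},e^{2s_t}\}\,dt>0 .
\end{equation}
Then $\mu(s)$ is nondecreasing and $e^{-2s}\mu(s)$ is nonincreasing. In particular, $\mu$ changes by a bounded factor on intervals of bounded length.

We argue by continuity in the hypothesis
\begin{equation}\label{H}
z>0\ \text{ and }\ |\partial_\theta\psi|\leq\delta z\qquad\text{at all points of $\overline D$ with }s>s_* .
\end{equation}
Here $-\infty\leq s_*\leq-10$, and $\varepsilon\leq\delta\leq\delta_0$ for a small absolute constant $\delta_0$.

\begin{lemma}\label{basic}
Assume \eqref{H}.
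\begin{itemize}
\item[(i)] Each point of $\overline D$ with $s>s_*+1$ lies on a closed streamline of slope at most $\delta$ about $x_0$. Along it $s$ varies by at most $\pi\delta$, and it encloses exactly the set where $\psi$ exceeds its value on the streamline.
\item[(ii)] At such points $e^{2s}\omega\leq C\mu(s)$. If $s>s_*+1$ and the circle $|x-x_0|=e^s$ lies in $D$, then the mean $m(s)$ of $z$ over this circle equals $\mu(s)(1+O(\delta))$.
\item[(iii)] $z=\mu(s)(1+O(\delta^{1/2}))$ for $s_*+2\leq s\leq-2$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Since $z>0$ on $\partial D$, the domain is star-shaped about $x_0$. In $\{s>s_*\}$, level sets of $\psi$ are locally graphs $s=S(\theta)$ with $S'=\partial_\theta\psi/z$. Continue the graph through the given point for an angle $\pi$ in each direction. It stays in $\{s>s_*\}$, and it closes up because $\psi$ is strictly decreasing along rays there. This monotonicity also gives smaller values of $\psi$ outside the curve. The minimum principle gives larger values inside.

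(ii) If $t<\omega(x)$, then $K_t$ contains the disk of radius $e^{s-\pi\delta}$ about $x_0$. Hence \eqref{mu} gives $\mu(s)\geq\frac12e^{2s-2\pi\delta}\omega(x)$.

Next let $B$ be the disk $|x-x_0|<e^s$. By the divergence theorem,
\[
2\pi m(s)=\int_B\omega\,dx=\int_0^\infty|K_t\cap B|\,dt .
\]
If the level defining $K_t$ is not attained on $\partial B$, then $K_t\subset B$ or $B\subset K_t$. If it is attained, then by (i) the set $K_t$ lies between the disks of radii $e^{s\pm\pi\delta}$. In both cases $|K_t\cap B|=(1+O(\delta))\min\{|K_t|,|B|\}$, which proves the claim.

(iii) Let $\bar\psi(s)$ be the mean of $\psi$ in $\theta$, so that $\bar\psi'=-m$. By (i),
\[
\psi(s+\pi\delta,\theta')\leq\psi(s,\theta)\leq\psi(s-\pi\delta,\theta')\quad\text{for all }\theta,\theta' .
\]
Averaging in $\theta'$ gives $|\psi-\bar\psi|\leq C\delta\mu$. By (ii), $|(\partial_s^2+\partial_\theta^2)(\psi-\bar\psi)|\leq C\mu$. The interior gradient estimate on a disk of radius $\delta^{1/2}$ in the $(s,\theta)$ plane now gives $|z-m|\leq C\delta^{1/2}\mu$.
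\end{proof}

For $s_*+2\leq s\leq-2$, let $\gamma_s$ be the streamline enclosing the area $\pi e^{2s}$. The next lemma shows that $\gamma_s$ is much rounder than \eqref{H} indicates, provided its center is chosen suitably.

\begin{lemma}\label{improve}
Assume \eqref{H} with $s_*>-\infty$, and put
\[
w(s)=\delta^{3/2}+\delta e^{-2(s-s_*)}+\varepsilon .
\]
For $s_*+5\leq s\leq-5$, the curve $\gamma_s$ has slope at most $Cw(s)$ about a point $y$ with $|y-x_0|\leq C\delta e^s$.
\end{lemma}

\begin{proof}
Write $\gamma_s=\{x_0+e^{S_s(\theta)}\bn(\theta)\}$, $f_s=S_s'$ and $\Theta=\partial_\theta\psi$. Then
\begin{equation}\label{fs}
|S_s-s|\leq\pi\delta,\qquad|f_s|\leq\delta,\qquad\Theta(S_s(\theta),\theta)=z(S_s(\theta),\theta)f_s(\theta).
\end{equation}
Let $\Pi$ be the projection onto the Fourier modes $|n|\geq2$ in $\theta$. It is bounded on $L^\infty$. Note that $f_s$ and $\Theta$ have zero mean in $\theta$.

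\emph{Step 1: the kernel.} On the range of $\Pi$, the operator $-\partial_s^2-\partial_\theta^2$ is inverted by convolution on the cylinder with
\[
k(s,\theta)=\frac1{2\pi}\sum_{n\geq2}\frac{e^{-n|s|}\cos n\theta}{n}.
\]
Let $*$ denote convolution in $\theta$. The Fourier multipliers of $k(d,\cdot)$ are $e^{-|n||d|}/(2|n|)$ for $|n|\geq 2$, so
\begin{equation}\label{k1}
\|k(d,\cdot)*f\|_{L^2}\leq\tfrac14e^{-2|d|}\|f\|_{L^2},\qquad\|k(d,\cdot)\|_{L^2}\leq Ce^{-2|d|}.
\end{equation}
Summing a geometric series gives $|\partial_sk|\leq Ce^{-2|s|}\big(1+(|s|+|\theta|)^{-1}\big)$ for $|\theta|\leq\pi$. Integrating this bound, we find
\begin{equation}\label{k2}
\int_{-\pi}^\pi\sup_{|a-d|\leq2\pi\delta}|k(a,\theta)-k(d,\theta)|\,d\theta\leq C\delta\log(1/\delta)\,e^{-2|d|}\leq C\delta^{1/2}e^{-2|d|}.
\end{equation}
Also, by \eqref{mu},
\begin{equation}\label{k3}
\int_0^\infty e^{2s_t}e^{-2|s-s_t|}\,dt\leq2\mu(s).
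\end{equation}

\emph{Step 2: an integral equation for $\Pi f_s$.} Choose a cutoff $0\leq\chi(s)\leq1$ supported in $[s_*+3,-3]$, equal to $1$ on $[s_*+4,-4]$, with $|\chi'|+|\chi''|\leq C$. In the sense of distributions,
\begin{equation}\label{cut}
-(\partial_s^2+\partial_\theta^2)(\chi\Theta)=\chi e^{2s}\partial_\theta\omega-2\partial_s(\chi'\Theta)+\chi''\Theta .
\end{equation}
We have $\omega=\int_0^\infty1_{K_t}\,dt$. On the support of $\chi$, each $1_{K_t}$ is either constant or equal a.e.\ to the indicator of $\{s<S_{s_t}(\theta)\}$. In the second case, $\partial_\theta1_{K_t}$ is the measure $f_{s_t}(\theta)\,d\theta$ carried by the graph of $S_{s_t}$.

Fix $s\in[s_*+5,-5]$. We convolve \eqref{cut} with $k$ and evaluate at $(S_s(\theta),\theta)$.

By Lemma \ref{basic}(iii), $|\Theta|\leq C\delta\mu(s_*+4)$ on the inner part of the support of $\chi'$. Using also \eqref{outer}, we get $|\Theta|\leq C\varepsilon\mu(-4)$ on the outer part. By the two monotonicity properties of $\mu$, the last two terms of \eqref{cut} therefore contribute at most
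\[
C\delta\mu(s_*+4)e^{-2(s-s_*)}+C\varepsilon\mu(-4)e^{2s}\leq Cw(s)\mu(s).
\]

The first term of \eqref{cut} contributes
\[
\int\!\!\int_{-\pi}^{\pi}k\big(S_s(\theta)-S_{s_t}(\theta'),\theta-\theta'\big)\,\chi(S_{s_t}(\theta'))\,e^{2S_{s_t}(\theta')}f_{s_t}(\theta')\,d\theta'\,dt ,
\]
where $t$ runs over the values with $s_t\in[s_*+2,-2]$. Replace $S_s$ by $s$ and $S_{s_t}$ by $s_t$. By \eqref{fs}--\eqref{k3}, this changes the integral by $O(\delta^{3/2}\mu(s))$. Thus
\begin{equation}\label{rep}
(\Pi\Theta)(S_s(\theta),\theta)=\int_0^\infty\chi(s_t)e^{2s_t}\big(k(s-s_t,\cdot)*\Pi f_{s_t}\big)(\theta)\,dt+O(w(s)\mu(s)).
\end{equation}

It remains to treat the first Fourier mode of $\Theta$. By Lemma \ref{basic}(iii),
\[
\frac{d}{ds}\int_{-\pi}^\pi\Theta e^{-i\theta}\,d\theta=-i\int_{-\pi}^\pi(z-\mu)e^{-i\theta}\,d\theta=O(\delta^{1/2}\mu).
\]
Hence $(\Theta-\Pi\Theta)(S_s(\theta),\theta)$ differs from a linear combination of $\cos\theta$ and $\sin\theta$ by $O(\delta^{3/2}\mu(s))$. By \eqref{fs} and Lemma \ref{basic}(iii), we also have $\Theta(S_s(\theta),\theta)=\mu(s)f_s(\theta)+O(\delta^{3/2}\mu(s))$. We insert these two facts into \eqref{rep} and apply $\Pi$. This gives, uniformly in $\theta$,
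\begin{equation}\label{ie}
\mu(s)\,\Pi f_s=\int_0^\infty\chi(s_t)e^{2s_t}\,k(s-s_t,\cdot)*\Pi f_{s_t}\,dt+O(w(s)\mu(s)).
\end{equation}

\emph{Step 3: solving the equation.} Let
\[
Y=\sup_{s_*+3\leq s\leq-3}\frac{\|\Pi f_s\|_{L^2}}{w(s)}<+\infty .
\]
The quotient is bounded by $C$ on $[s_*+3,s_*+5]$ by \eqref{fs}, and on $[-5,-3]$ by \eqref{outer}. Since $w(s)$ is nonincreasing and $e^{2s}w(s)$ is nondecreasing,
\[
e^{2s'}e^{-2|s-s'|}w(s')\leq\min\{e^{2s},e^{2s'}\}\,w(s)\qquad\text{for all }s,s' .
\]
By \eqref{k1} and \eqref{mu}, the $L^2$ norm of the integral in \eqref{ie} is therefore at most
\[
\frac14\,Yw(s)\int_0^\infty\min\{e^{2s},e^{2s_t}\}\,dt=\frac12\,Yw(s)\mu(s).
\]
Hence $Y\leq Y/2+C$, that is, $Y\leq C$. Using \eqref{ie} again, now with the second bound in \eqref{k1}, we conclude that
\[
\|\Pi f_s\|_{L^\infty}\leq Cw(s),\qquad s_*+5\leq s\leq-5 .
\]

\emph{Step 4: moving the center.} We can now write $f_s=b\cdot\bt(\theta)+O(w(s))$ with $b\in\mathbb R^2$ and $|b|\leq C\delta$. Put $y=x_0+e^sb$. At the point $x=x_0+e^{S_s}\bn$ of $\gamma_s$, the vectors $T=\bt+f_s\bn$ and $N=\bn-f_s\bt$ are tangent and normal to $\gamma_s$, and they have equal length. By \eqref{fs},
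\[
(x-y)\cdot T=e^s\big(f_s-b\cdot\bt+O(\delta^2)\big)=O(e^sw(s)),\qquad(x-y)\cdot N=e^s(1+O(\delta)).
\]
So $\gamma_s$ is a polar graph about $y$. Its slope is the quotient of these two quantities.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
Let $L\geq5$ and $C_1\geq64e^{L+5}$ be absolute constants, to be chosen below, and put $\delta=C_1\varepsilon$. Let $s_*$ be the infimum of the values for which \eqref{H} holds. By \eqref{outer}, $s_*\leq-L-5$.

Suppose that $s_*>-\infty$. Lemma \ref{improve} applies with $s=s_*+L$. For small $\varepsilon$ we may then apply Lemma \ref{mp} to $\gamma_s$, with $\sigma=Cw(s)$ and $R\leq2e^s$. For $|x-x_0|\geq e^{s_*-1}$ we have
\[
\frac{16\sigma R}{|x-x_0|}\leq C_2e^L\big(\delta^{3/2}+\delta e^{-2L}+\varepsilon\big),
\]
where $C_2$ does not depend on $L$ or $C_1$. Choose $L$ with $C_2e^{-L}\leq1/3$, then $C_1\geq3C_2e^L$, and finally $\varepsilon_1$ so small that $C_2e^L\delta^{1/2}\leq1/3$. The right-hand side is then at most $\delta$. By Lemma \ref{mp}, \eqref{H} holds with $s_*-1$ in place of $s_*$, a contradiction.

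Thus \eqref{H} holds with $s_*=-\infty$ and $\delta=C_1\varepsilon$. Lemma \ref{basic} now gives all assertions of the theorem, except \eqref{grad} for $s>-2$.

In this last part constants may depend on $\alpha$. We have $\int_D\omega\,dx\leq C\mu(0)$, and $\omega\leq C\mu(0)$ on $\{s\geq-6\}$. The logarithmic bound for the Green function gives $\psi\leq C\mu(0)$ on $\{s\geq-5\}$. The $C^{1,\alpha}$ estimate up to the boundary \cite[Corollary 8.36]{GT} then gives
\[
\|\psi\|_{C^{1,\alpha}(D')}\leq C\mu(0),\qquad D'=\overline D\cap\{s\geq-4\}.
\]
The radial function $\Psi(s)=\int_s^0\mu(s')\,ds'$ satisfies the same bound.

Since $\partial D\subset\{|s|\leq C\varepsilon\}$, there is a circle $s=s_1$ contained in $D$ with $|s_1|\leq C\varepsilon$. Both $\psi$ and $\Psi$ are $O(\varepsilon\mu(0))$ for $s\geq s_1$. For $-4\leq s\leq s_1$ we have $|\partial_\theta\psi|\leq C\varepsilon\mu(0)$, and $|\bar\psi'-\Psi'|\leq C\varepsilon\mu(0)$ by Lemma \ref{basic}(ii). Therefore $|\psi-\Psi|\leq C\varepsilon\mu(0)$ on $D'$. Interpolating between $C^0$ and $C^{1,\alpha}$ gives $|\nabla(\psi-\Psi)|\leq C\varepsilon^{\alpha/(1+\alpha)}\mu(0)$ on $D'$. This proves \eqref{grad}.
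\end{proof}

\section{Proof of Theorem \ref{thm1}}

In this section $o(1)$ denotes a quantity that tends to zero with $\varepsilon$, uniformly over all $\varepsilon$-round domains, all monotone vortices and all points. Put
\[
r_D=\sqrt{|D|/\pi},\qquad\lambda_*(r)=\frac{\Gamma(r)}{2\pi r}.
\]
The function $\lambda_*$ is positive and bounded, and it depends only on the rearrangement class.

\subsection{Coordinates that follow the streamlines}

\begin{lemma}\label{coord}
Let $\omega$ be a monotone vortex and $\psi=\G\omega$. For $0<r\leq r_D$, the streamline enclosing the area $\pi r^2$ has a parametrization
\begin{equation}\label{X}
X(r,\theta)=c(r)+r\sqrt{1+u(r,\theta)}\;\bn(\theta),
\end{equation}
and the value of $\psi$ on it is
\begin{equation}\label{val}
\int_r^{r_D}\lambda_*(r')(1+\ell(r'))\,dr' .
\end{equation}
Here $c$ and $u$ are of class $C^1$, $\ell$ is continuous, and
\begin{equation}\label{gauge}
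\int_0^{2\pi}u\,d\theta=0,\qquad\int_0^{2\pi}u\,\bn\,d\theta=0,\qquad|\ell|+|c'|+|u|+|u_\theta|+r|u_r|=o(1).
\end{equation}
Moreover, $c(r_D)$ and $u(r_D,\cdot)$ depend only on $D$.
\end{lemma}

\begin{proof}
Let $U_r$ be the region of area $\pi r^2$ enclosed by a streamline, and define $\varrho=r$ on $\partial U_r$. Write $\psi=P(\varrho)$ and $\lambda=-P'$. The coarea formula gives
\[
2\pi r=\lambda(r)\int_{\partial U_r}|\nabla\psi|^{-1}\,d\mathcal H^1,
\]
and the last integral is continuous in $r$. By Theorem \ref{thm3}, $\lambda=\lambda_*(1+\ell)$ with $\ell=o(1)$. This proves \eqref{val}. It also shows that $\varrho\in C^1(\overline D\setminus\{x_0\})$, with
\begin{equation}\label{rho}
\varrho=|x-x_0|(1+o(1)),\qquad\nabla\varrho=\frac{x-x_0}{|x-x_0|}+o(1).
\end{equation}

Let $c(r)$ be the unique minimum point of the strictly convex $C^2$ function
\[
\Phi_r(y)=\int_{U_r}|x-y|\,dx .
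\]
By \eqref{rho}, $U_r$ lies between two disks about $x_0$ with radii $r(1+o(1))$. Hence $c(r)=x_0+r\,o(1)$. Using \eqref{rho} again, we see that $\partial U_r=\{c(r)+R(r,\theta)\bn(\theta)\}$ with $R=r(1+o(1))$. At $y=c(r)$ we have
\begin{gather*}
0=\nabla\Phi_r=-\frac12\int_0^{2\pi}R^2\,\bn\,d\theta,\qquad
\nabla^2\Phi_r=\int_0^{2\pi}R\;\bt\otimes\bt\,d\theta=\pi r\,(\mathrm{Id}+o(1)),\\
\partial_r\nabla\Phi_r=-\int_{\partial U_r}\frac{x-y}{|x-y|}\,\frac{d\mathcal H^1}{|\nabla\varrho|}=r\,o(1).
\end{gather*}
By the implicit function theorem, $c\in C^1$ and $c'=o(1)$. Differentiating the relation $\varrho(c+R\bn)=r$ gives $R\in C^1$, $R_r=1+o(1)$ and $R_\theta=r\,o(1)$.

Set $u=R^2/r^2-1$. The first condition in \eqref{gauge} says that $|U_r|=\pi r^2$, and the second says that $\nabla\Phi_r(c(r))=0$. The last assertion of the lemma holds because $U_{r_D}=D$.
\end{proof}

Conversely, let $(\ell,c,u)$ satisfy \eqref{gauge} and take the values at $r_D$ prescribed by $D$. Regard \eqref{X} as a map of the point $r\bn(\theta)$. It differs from the identity by a map with Lipschitz constant $o(1)$. For small $\varepsilon$ it is therefore a bi-Lipschitz homeomorphism from the closed disk of radius $r_D$ onto $\overline D$. It sends the disk of radius $r$ onto a set of area $\pi r^2$. Hence \eqref{val} defines a Lipschitz function $\phi$ on $\overline D$ that vanishes on $\partial D$.

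To compute the Dirichlet integral of $\phi$, put
\[
\xi=(\ell,u,p,v,b_1,b_2),\qquad p=u_\theta,\quad v=\tfrac12ru_r,\quad b_1=c'\cdot\bn,\quad b_2=c'\cdot\bt .
\]
Then
\begin{align*}
|X_\theta|^2&=r^2N,& N&=1+u+\frac{p^2}{4(1+u)},\\
\det(X_r,X_\theta)&=rJ,& J&=1+u+v+b_1\sqrt{1+u}-\frac{p\,b_2}{2\sqrt{1+u}} .
\end{align*}
Since $|\nabla\phi|=\lambda_*(1+\ell)|X_\theta|/\det(X_r,X_\theta)$, we obtain
\begin{equation}\label{dir}
\int_D|\nabla\phi|^2\,dx=\int_0^{r_D}r\lambda_*(r)^2\int_0^{2\pi}F(\xi)\,d\theta\,dr,\qquad F(\xi)=(1+\ell)^2\frac NJ .
\end{equation}
The function $F$ is smooth near $\xi=0$. The rearrangement class enters \eqref{dir} only through the positive weight $r\lambda_*^2$.

\subsection{Convexity}

\begin{lemma}\label{convex}
There is an absolute constant $\kappa>0$ with the following property. Let $\xi(\theta)$ satisfy $|\xi|\leq\kappa$. Let $\eta=(\ell,u,u_\theta,v,b\cdot\bn,b\cdot\bt)$, where $\ell\in\mathbb R$ and $b\in\mathbb R^2$ are constants, and $u\in C^1$, $v\in C^0$ have no Fourier modes with $|n|\leq1$. Then
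\[
\int_0^{2\pi}\nabla^2F(\xi)[\eta,\eta]\,d\theta\geq\frac1{16}\int_0^{2\pi}|\eta|^2\,d\theta .
\]
\end{lemma}

\begin{proof}
Put $y=v+b_1$. The quadratic part of the Taylor expansion of $F$ at $0$ is
\[
Q=(\ell-y)^2+uy+\frac{p^2}4-\frac{u\,b_1}2+\frac{p\,b_2}2 .
\]
In $\eta$, the component $\ell$ contains only the mode $0$. The components $b_1,b_2$ contain only the modes $\pm1$, and $u,p,v$ only the modes $|n|\geq2$. By orthogonality,
\[
\int_0^{2\pi}Q(\eta)\,d\theta=\int_0^{2\pi}\Big(\ell^2+b_1^2+v^2+uv+\frac{p^2}4\Big)d\theta .
\]
We have $\int p^2\geq4\int u^2$, $\int b_1^2=\int b_2^2$ and $uv\geq-(u^2+v^2)/2$. Therefore
\[
\int_0^{2\pi}Q(\eta)\,d\theta\geq\int_0^{2\pi}\Big(\ell^2+\frac{b_1^2+b_2^2}2+\frac{v^2}2+\frac{u^2}4+\frac{p^2}{16}\Big)d\theta\geq\frac1{16}\int_0^{2\pi}|\eta|^2\,d\theta .
\]
Since $\nabla^2F(0)[\eta,\eta]=2Q(\eta)$ and $\nabla^2F$ is continuous, the lemma follows.
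\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
By Burton's theorem, $\R_w$ contains a maximizer, and every maximizer is a monotone vortex. So it suffices to show that any two monotone vortices $\omega^0,\omega^1\in\R_w$ coincide.

Let $(\ell^i,c^i,u^i)$, $i=0,1$, be given by Lemma \ref{coord}. For $0\leq\tau\leq1$ set
\[
(\ell^\tau,c^\tau,u^\tau)=(1-\tau)(\ell^0,c^0,u^0)+\tau(\ell^1,c^1,u^1).
\]
These triples satisfy \eqref{gauge} and have the values at $r_D$ prescribed by $D$. Let $X^\tau$ and $\psi^\tau$ be the map and the function that they define through \eqref{X} and \eqref{val}. Define $\omega^\tau\in\R_w$ by
\[
\omega^\tau(X^\tau(r,\theta))=w^\sharp(\pi r^2).
\]
For $\tau=0,1$ this recovers the given vortices, since each is a nondecreasing function of its stream function. Consider
\[
I(\tau)=\frac12\int_D|\nabla\psi^\tau|^2\,dx-\int_D\omega^\tau\psi^\tau\,dx .
\]
The second integral equals
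\[
\int_0^{r_D}2\pi r\,w^\sharp(\pi r^2)\int_r^{r_D}\lambda_*(1+\ell^\tau)\,dr'\,dr,
\]
which is affine in $\tau$. The vector $\xi^\tau$ is also affine in $\tau$. By \eqref{gauge}, for each $r$ the difference $\xi^1-\xi^0$ has the form required in Lemma \ref{convex}. Choose $\varepsilon_0$ so small that $|\xi^\tau|\leq\kappa$. Then \eqref{dir} shows that $I$ is smooth and
\begin{equation}\label{I2}
I''(\tau)\geq\frac1{32}\int_0^{r_D}\!\!\int_0^{2\pi}r\lambda_*^2\,|\xi^1-\xi^0|^2\,d\theta\,dr .
\end{equation}

We next show that $I'(0)\geq0$. Since $-\Delta\psi^0=\omega^0$,
\[
I(\tau)-I(0)=\frac12\int_D|\nabla(\psi^\tau-\psi^0)|^2\,dx-\int_D(\omega^\tau-\omega^0)\psi^\tau\,dx .
\]
The Hardy--Littlewood inequality gives $\int_D(\omega^\tau-\omega^0)\psi^0\,dx\leq0$. Hence
\[
I(\tau)-I(0)\geq-\|\omega^\tau-\omega^0\|_{L^1}\|\psi^\tau-\psi^0\|_{L^\infty}.
\]
The maps $X^\tau$ are uniformly bi-Lipschitz, and $|X^\tau-X^0|=O(\tau)$. It follows that $\|\psi^\tau-\psi^0\|_{L^\infty}=O(\tau)$. It also follows that corresponding superlevel sets of $\omega^\tau$ and $\omega^0$ differ by a set of area $O(\tau)$, so that $\|\omega^\tau-\omega^0\|_{L^1}=O(\tau)$. Thus $I'(0)\geq0$.

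Exchanging the two vortices gives $I'(1)\leq0$. By \eqref{I2}, this forces $\xi^1=\xi^0$. Since $c^1(r_D)=c^0(r_D)$, we conclude that $X^1=X^0$, and so $\omega^1=\omega^0$.
\end{proof}

\section{Proofs of Theorem \ref{thm2} and Corollary \ref{cor}}

Let $D$ be $\varepsilon_0$-round and $q\in(1,+\infty)$. We use two standard facts. First, $E$ is weakly sequentially continuous on $L^q(D)$ and Lipschitz on bounded subsets. Second, for $v,w\in L^\infty(D)$,
\begin{equation}\label{near}
\min_{\zeta\in\R_w}\|\zeta-v\|_{L^q}=\|w^\sharp-v^\sharp\|_{L^q}.
\end{equation}

\begin{lemma}\label{cpt}
Let $\bar\omega$ be a monotone vortex, and let $v_n\in L^\infty(D)$ satisfy $E(v_n)\to E(\bar\omega)$. Suppose that either
\begin{itemize}
\item[(i)] $v_n\in\overline\R_{\bar\omega}$ for all $n$, or
\item[(ii)] $v_n^\sharp\to\bar\omega^\sharp$ in $L^q$.
\end{itemize}
Then $v_n\to\bar\omega$ in $L^q(D)$.
\end{lemma}

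\begin{proof}
Assume (i), and let $v$ be a weak limit point of $v_n$ in $L^2(D)$. Then $v\in\overline\R_{\bar\omega}$ and $E(v)=E(\bar\omega)$. By Theorem \ref{thm1} and the weak continuity of $E$, this value is the maximum of $E$ over $\overline\R_{\bar\omega}$. Since $E$ is strictly convex, $v$ is an extreme point of $\overline\R_{\bar\omega}$. Hence $v\in\R_{\bar\omega}$, and Theorem \ref{thm1} gives $v=\bar\omega$. So $v_n$ converges weakly to $\bar\omega$. As $\|v_n\|_{L^2}\leq\|\bar\omega\|_{L^2}$, the convergence is strong in $L^2(D)$. It is then strong in $L^q(D)$, because $0\leq v_n\leq\|\bar\omega\|_{L^\infty}$.

Assume (ii). By \eqref{near} there are $\zeta_n\in\R_{\bar\omega}$ with $\|\zeta_n-v_n\|_{L^q}\to0$. Then $E(\zeta_n)\to E(\bar\omega)$, and case (i) applies to $\zeta_n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Let $\omega^n$ be solutions with initial values $\omega_0^n\in L^\infty(D)$. Take arbitrary times $t_n\geq0$ and put $v_n=\omega^n(t_n,\cdot)$. By Yudovich's theorem, $v_n^\sharp=(\omega_0^n)^\sharp$ and $E(v_n)=E(\omega^n_0)$.

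If $\omega_0^n\to\bar\omega$ in $L^q(D)$, then $E(v_n)\to E(\bar\omega)$, and $v_n^\sharp\to\bar\omega^\sharp$ in $L^q$ by \eqref{near}. Lemma \ref{cpt}(ii) gives $v_n\to\bar\omega$ in $L^q(D)$.

If $\omega_0^n\in\overline\R_{\bar\omega}$ and $\|\omega_0^n-\bar\omega\|_E\to0$, then $v_n\in\overline\R_{\bar\omega}$ and $E(v_n)\to E(\bar\omega)$. Lemma \ref{cpt}(i) gives $v_n\to\bar\omega$ in $L^q(D)$, and hence in the energy norm.

Since the times $t_n$ were arbitrary, both assertions follow.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
The map is bijective by Theorem \ref{thm1} and continuous by \eqref{near}. Let $\omega_n$ and $\bar\omega$ be monotone vortices with $\omega_n^\sharp\to\bar\omega^\sharp$ in $L^q$. By \eqref{near}, the Hausdorff distance in $L^q(D)$ between $\R_{\omega_n}$ and $\R_{\bar\omega}$ tends to zero. The maxima of $E$ over these classes therefore converge. By Theorem \ref{thm1}, this means that $E(\omega_n)\to E(\bar\omega)$. Lemma \ref{cpt}(ii) now gives $\omega_n\to\bar\omega$ in $L^q(D)$.
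\end{proof}

\begin{thebibliography}{99}

\bibitem{ABR} A. Aftalion, J. Busca and W. Reichel, Approximate radial symmetry for overdetermined boundary value problems, \emph{Adv. Differential Equations} 4 (1999), 907--932.

\bibitem{A} V. I. Arnol'd, On an a priori estimate in the theory of hydrodynamical stability, \emph{Amer. Math. Soc. Transl.} 79 (1969), 267--269.

\bibitem{BCDT} D. Bartolucci, P. Cosentino, R. Dutta and P.-D. Thizy, Uniqueness of positive solutions of the planar Lane--Emden equation on bounded convex domains, arXiv:2612.01713.

\bibitem{BMS} L. Brasco, R. Magnanini and P. Salani, The location of the hot spot in a grounded convex conductor, \emph{Indiana Univ. Math. J.} 60 (2011), 633--659.

\bibitem{B87} G. R. Burton, Rearrangements of functions, maximization of convex functionals, and vortex rings, \emph{Math. Ann.} 276 (1987), 225--253.

\bibitem{B89} G. R. Burton, Variational problems on classes of rearrangements and multiple configurations for steady vortices, \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 6 (1989), 295--319.

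\bibitem{B05} G. R. Burton, Global nonlinear stability for steady ideal fluid flow in bounded planar domains, \emph{Arch. Ration. Mech. Anal.} 176 (2005), 149--163.

\bibitem{CGPY} D. Cao, Y. Guo, S. Peng and S. Yan, Local uniqueness for vortex patch problem in incompressible planar steady flow, \emph{J. Math. Pures Appl.} 131 (2019), 251--289.

\bibitem{CW} D. Cao and G. Wang, Nonlinear stability of planar vortex patches in an ideal fluid, arXiv:1706.10070.

\bibitem{CWW} D. Cao, G. Wang and Y. Wang, Boundary regularity, finiteness and stability of energy-maximizing vortex patches, arXiv:2611.19694.

\bibitem{CYZ} D. Cao, W. Yu and C. Zou, Local uniqueness of vortices for 2D steady Euler flow in a bounded domain, arXiv:2004.13512.

\bibitem{CLPZZ} H.-G. Chen, P. Luo, S. Peng, F. Zhong and Y. Zhou, Uniqueness of positive solutions of the Lane--Emden equation in smooth convex planar domains, arXiv:2611.39692.

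\bibitem{CS} A. Choffrut and V. \v Sver\'ak, Local structure of the set of steady-state solutions to the 2D incompressible Euler equations, \emph{Geom. Funct. Anal.} 22 (2012), 136--201.

\bibitem{CDG} P. Constantin, T. D. Drivas and D. Ginsberg, Flexibility and rigidity in steady fluid motion, \emph{Comm. Math. Phys.} 385 (2021), 521--563.

\bibitem{DS} A. Danielski and A. Shnirelman, Complex analytic structure of stationary flows of an ideal incompressible fluid, preprint.

\bibitem{DYY} M. G. Delgadino, X. Yan and Y. Yao, Uniqueness and nonuniqueness of steady states of aggregation-diffusion equations, \emph{Comm. Pure Appl. Math.} 75 (2022), 3--59.

\bibitem{El} T. M. Elgindi, Dynamics of ideal fluid flows, arXiv:2511.16254.

\bibitem{F} B. Fuglede, Stability in the isoperimetric problem for convex or nearly spherical domains in $\mathbb R^n$, \emph{Trans. Amer. Math. Soc.} 314 (1989), 619--638.

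\bibitem{GNN} B. Gidas, W.-M. Ni and L. Nirenberg, Symmetry and related properties via the maximum principle, \emph{Comm. Math. Phys.} 68 (1979), 209--243.

\bibitem{GT} D. Gilbarg and N. S. Trudinger, \emph{Elliptic Partial Differential Equations of Second Order}, 2nd ed., Springer, 1983.

\bibitem{L} C.-S. Lin, Uniqueness of least energy solutions to a semilinear elliptic equation in $\mathbb R^2$, \emph{Manuscripta Math.} 84 (1994), 13--19.

\bibitem{MP} C. Marchioro and M. Pulvirenti, Some considerations on the nonlinear stability of stationary planar Euler flows, \emph{Comm. Math. Phys.} 100 (1985), 343--354.

\bibitem{T} B. Turkington, On steady vortex flow in two dimensions, I, II, \emph{Comm. Partial Differential Equations} 8 (1983), 999--1030, 1031--1071.

\bibitem{W1} G. Wang, Stability of 2D steady Euler flows related to least energy solutions of the Lane--Emden equation, arXiv:2104.12406.

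\bibitem{W2} G. Wang, Nonlinear stability of planar steady Euler flows associated with semistable solutions of elliptic problems, arXiv:2107.00217.

\bibitem{W3} G. Wang, Stability of a class of exact solutions of the incompressible Euler equation in a disk, arXiv:2408.15598.

\bibitem{WG} G. Wolansky and M. Ghil, An extension of Arnol'd's second stability theorem for the Euler equations, \emph{Phys. D} 94 (1996), 161--167.

\bibitem{Y} V. I. Yudovich, Non-stationary flow of an ideal incompressible liquid, \emph{USSR Comput. Math. Math. Phys.} 3 (1963), 1407--1456.

\end{thebibliography}

\end{document}
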